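\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cA}{\mathcal A}
\newcommand{\wS}{\widetilde\Sigma}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathsf T}

\begin{document}

\title[Maximal cusped laminations]
{Maximal cusped laminations on Riemann surfaces:\\ a short proof of positivity and homogeneity}
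\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Chekhov and Mazzocco on maximal cusped geodesic laminations of Riemann surfaces with bordered cusps, holes and orbifold points. Laurent positivity for all arcs and closed geodesics, simple or not, follows from three identities for $2\times2$ determinants. The homogeneous Poisson and quantum relations follow from a telescoping sum at each cusp. The proof needs no flips, skein algebras or perfect matchings.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of the main theorem of Chekhov and Mazzocco \cite{CM}. It concerns hyperbolic surfaces with \emph{bordered cusps}, that is, with ideal vertices on the boundary, each decorated by a horocycle. The theorem provides a finite system of curves whose $\lambda$-lengths have homogeneous brackets, and in terms of which every other geodesic has a positive expansion.

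To state it we use the Chebyshev polynomials $[k]_\omega$, defined by
\begin{equation}\label{cheb}
[0]_\omega=0,\qquad [1]_\omega=1,\qquad [k+1]_\omega=\omega\,[k]_\omega-[k-1]_\omega .
\end{equation}
The other terms are defined in Sections \ref{s:facts} and \ref{s:brackets}.

\begin{maintheorem}
Let $\Sigma_{g,s,n}$ be a hyperbolic surface of genus $g$ with $s$ holes and orbifold points in total, at least one of them a hole, and with $n\ge1$ decorated bordered cusps. It carries a maximal cusped geodesic lamination, made of exactly $6g-6+3s+2n$ arcs and $\omega$-cycles, with the following properties.
\begin{enumerate}
\item The arcs cut the surface into ideal triangles and monogons. There is one monogon around each orbifold point and each hole without cusps.
\item For two arcs $\fa,\fb$ of the lamination, with incidence index $I(\fa,\fb)$,
\begin{equation}\label{homog}
\{\lambda_\fa,\lambda_\fb\}=\tfrac14 I(\fa,\fb)\,\lambda_\fa\lambda_\fb,
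\qquad
q^{I(\fa,\fb)/4}\lambda^\hbar_\fa\lambda^\hbar_\fb=q^{-I(\fa,\fb)/4}\lambda^\hbar_\fb\lambda^\hbar_\fa .
\end{equation}
\item The coefficient $\omega_j$ of an $\omega$-cycle is $2\cosh(P/2)$ for a hole of perimeter $P$, and $2\cos(\pi/p)$ for an orbifold point of order $p$. These coefficients are Casimirs, and the mapping class group preserves them.
\item The $\lambda$-length of any arc, and the geodesic function of any closed geodesic, is a Laurent polynomial with positive coefficients in the $\lambda$-lengths of the lamination. Each coefficient is a sum of products of positive numbers $[k]_{\omega_j}$. For a simple geodesic, the expansion lies in ${\mathbb Z}_{\ge0}[\lambda_\fa^{\pm1},\omega_j]$.
\end{enumerate}
\end{maintheorem}

In \cite{CM}, item (4) is worded without separating simple geodesics from the others. If positivity is understood monomial by monomial in the $\omega_j$, the separation is necessary: there is a self-intersecting arc with $\lambda$-length $(\omega^2-1)\lambda_\fa$ (Remark \ref{rm:sharp}). We prove the monomial form for simple geodesics and the Chebyshev form for all geodesics.

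The proof in \cite{CM} goes through products of edge, turn and loop matrices on the dual fat graph. Positivity is first obtained in shear coordinates and then transferred to $\lambda$-lengths, with a parity argument to remove square roots. The commutation relations are reduced by quantum flips to a list of configurations.

We work instead with the tiles themselves. In the universal cover a monogon becomes a regular polygon, so all $\lambda$-lengths within one tile are known. The Ptolemy relation carries this knowledge along an arc, and one trace identity reduces closed geodesics to arcs. This gives (4). For (2), we attach one distance to each corner of a tile. The lengths of the arcs are sums of these distances and the shear coordinates are their differences. The brackets then follow in one line.

Let us recall the earlier work to which these steps belong. The $\lambda$-lengths, the Ptolemy relation and the description of a triangle by its corners are due to Penner \cite{Pen}; see also \cite{FG}. The bracket on shear coordinates is Fock's and was quantised in \cite{ChF}. The treatment of monogons comes from Chekhov and Shapiro \cite{ChSh}.

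Our expansion for arcs is a form of the $T$-path formula of Schiffler and Thomas \cite{ST}. \c{C}anak\c{c}\i{} and J{\o}rgensen \cite{CJ} derived that formula from Ptolemy relations for dissected polygons, and Holm and J{\o}rgensen \cite{HJ} used the same induction for dissections into regular polygons. Formulas for closed curves appear in \cite{DT,MW}, and our trace identity is a special case of the skein relation. For orbifolds, expansions with Chebyshev coefficients were obtained by Banaian and Kelley \cite{BK} and, most recently, by Banaian, Kang, Kelley, Kantarc\i{} O\u{g}uz and Y\i ld\i r\i m \cite{BKKOY}. Their proofs use snake graphs and auxiliary triangulated surfaces. They also cover principal coefficients, and \cite{BKKOY} covers tagged arcs; we need neither.

On the quantum side, Muller \cite{Mul} built quantum seeds from arcs in skein algebras, and Huang and Wang \cite{HW} did so in the presence of monogons. Ishibashi \cite{Ish} expressed $\lambda$-lengths through shear coordinates and computed their brackets for unpunctured surfaces. The device of writing the two commutation matrices as skew parts of mutually inverse matrices is taken from L\^e and Yu \cite{LY1}, \cite[Lemma 11.9]{LY2}.

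The ingredients are therefore known. Our contribution is a direct route through them, which treats triangles, holes and orbifold points of every order together. We assume only the basic geometry of hyperbolic surfaces, and no result of the papers above enters the proof.

The plan is as follows. In Section \ref{s:facts} we construct the lamination and prove the three identities. Section \ref{s:positivity} proves (4), and Section \ref{s:brackets} proves (2) and (3). These two sections are independent of each other, apart from a closing supplement on flips.

\section{Basic facts on cusped laminations and $\lambda$-lengths}\label{s:facts}

\subsection{Bordered cusped surfaces and their tiles}

Throughout, $\Sigma=\Sigma_{g,s,n}$ is connected, oriented and complete, with geodesic boundary and finite positive area. A hole that carries cusps is bounded by infinite geodesics, the \emph{bordering arcs}; there are $n$ of these in all. We call the remaining holes and the orbifold points \emph{centres}, and we let $m$ be their number. A centre is thus a hole of perimeter $P\ge0$ (a puncture if $P=0$) or an orbifold point of order $p\ge2$. For a hole we put $p=\infty$.

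Write $\Sigma=\wS/\Delta$, with $\wS$ convex in the upper half-plane and $\Delta$ Fuchsian. A \emph{vertex} is a lift of a bordered cusp together with its horocycle. For distinct vertices $u,v$ put $\lambda(u,v)=e^{l/2}$, where $l$ is the signed distance between their horocycles, and put $\lambda(u,u)=0$.

An \emph{arc} $\fa$ is the projection of a geodesic joining two vertices. It has signed length $l_\fa$ and $\lambda$-length $\lambda_\fa=e^{l_\fa/2}$. A closed geodesic $\gamma$, traversed once, has the \emph{geodesic function} $G_\gamma=2\cosh(l_\gamma/2)$. A geodesic is \emph{simple} if no two of its lifts cross.

\begin{definition}
A \emph{maximal cusped geodesic lamination} consists of a set $\cA$ of arcs and of the $m$ loops around the centres, called \emph{$\omega$-cycles}. The set $\cA$ contains the bordering arcs and cuts $\Sigma$ into \emph{tiles}. These are ideal triangles and $m$ monogons, each monogon containing one centre.
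\end{definition}

For $p=2$ the side of the monogon runs from a cusp to the orbifold point and back. We keep this monogon as an infinitely thin tile, with one corner lying between the two ends of its side.

\begin{proposition}\label{pr:exist}
Maximal cusped geodesic laminations exist, and each has $6g-6+3s+2n$ elements.
\end{proposition}

\begin{proof}
Fill in the cusps and shrink each centre to a point. We get a compact surface of genus $g$ with $s-m$ boundary circles and $n$ marked points on them, at least one on each circle. If $\Sigma$ is itself a monogon, there is nothing to construct. Otherwise, join the centres to one marked point by disjoint paths and remove a thin monogon around each path. Cut what remains along $2g+s-m-1$ arcs into a polygon. It has $4g+2s+n-m-2$ sides. This number is at least three, since a disc with at most two cusps and no centre is not hyperbolic. Triangulate the polygon by diagonals.

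Now straighten the arcs in the usual way. The lifted tiles are triangles and $p$-gons glued along a tree, so the vertices of each are distinct. The cyclic order of the vertices along the boundary of $\wS$ is their order on the absolute. Hence the closed convex hulls of the vertex sets of the tiles have disjoint interiors and are adjacent in the same pattern. Their sides are lifts of finitely many proper geodesics, so they do not accumulate in $\wS$. The hulls therefore fill $\wS$, and they project to the required tiles.

If there are $E$ arcs and $\tau$ triangles, then counting sides and computing the Euler characteristic give
\[
3\tau+m=2E-n,\qquad n-E+\tau+m=2-2g-(s-m).
\]
Eliminating $\tau$, we find $E+m=6g-6+3s+2n$.
\end{proof}

This proves the first assertion of the Theorem and item (1). From now on we fix any such lamination, and we call the lifts of the arcs of $\cA$ \emph{edges}.

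The stabiliser of a lifted monogon is generated by an element $F$ that shifts its vertices by one step, $v_i=F^iv_0$. This element is a translation by $P$, a parabolic element, or a rotation through $2\pi/p$. The coefficient of the corresponding $\omega$-cycle is therefore
\begin{equation}\label{omega}
\omega:=|\operatorname{tr}F|=2\cosh(P/2)\quad\text{or}\quad 2\cos(\pi/p).
\end{equation}
Solving (\ref{cheb}) in the three cases gives
\begin{equation}\label{chebpos}
[k]_\omega=\frac{\sinh(kP/2)}{\sinh(P/2)},\quad k,\quad \frac{\sin(k\pi/p)}{\sin(\pi/p)},
\qquad\text{so that}\quad [k]_\omega>0\ \text{ for } 0<k<p .
\end{equation}

\subsection{Three identities for $\lambda$-lengths}

We identify an edge $e$ with the pair of its vertices and write $\lambda(e)$ for its $\lambda$-length. If $u\in e$, then $\bar u$ denotes the other vertex of $e$.

\begin{lemma}\label{lm:three}
\begin{itemize}
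\item[(a)] If the vertices $x,y$ lie on opposite closed sides of an edge $e$, then
\[
\lambda(x,y)\,\lambda(e)=\sum_{u\in e}\lambda(x,u)\,\lambda(\bar u,y).
\]
\item[(b)] If the axis of a hyperbolic element $\gamma\in\Delta$ crosses an edge $e$, then
\[
|\operatorname{tr}\gamma|\;\lambda(e)=\sum_{u\in e}\lambda(\bar u,\gamma u).
\]
\item[(c)] In a lift of the monogon with side $\fa$ and coefficient $\omega$, we have $\lambda(v_i,v_{i+k})=[k]_\omega\lambda_\fa$ for $0\le k<p$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify a non-zero vector $(a,b)\in\mathbb R^2$, taken up to sign, with the horocycle $\operatorname{Im}z=|bz-a|^2$ based at $a/b$. This identification is $SL_2(\mathbb R)$-equivariant, and
\[
\lambda(u,v)=|\det(u,v)|.
\]
Indeed, it suffices to check this for $u=(a,0)$ and $v=(0,b)$, whose horocycles meet the imaginary axis at the heights $a^2$ and $b^{-2}$.

(a) We may take $e=\{(a,0),(0,b)\}$, $x=(x_1,x_2)$ and $y=(-y_1,y_2)$, with all letters non-negative. Both sides equal $ab(x_1y_2+x_2y_1)$.

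(b) We may take $\gamma=\operatorname{diag}(\mu,\mu^{-1})$ and $e=\{(a,b),(-c,d)\}$, with all letters positive. Then $\lambda(e)=ad+bc$, and the two summands are $\mu ad+\mu^{-1}bc$ and $\mu^{-1}ad+\mu bc$.

(c) Represent $F$ by a matrix of trace $\omega$. The Cayley--Hamilton relation gives $v_{i+1}=\omega v_i-v_{i-1}$. Hence $\det(v_i,v_{i+k})=[k]_\omega\det(v_i,v_{i+1})$, and (\ref{chebpos}) applies.
\end{proof}

\section{Laurent expansions of arcs and closed geodesics}\label{s:positivity}

Let $L$ be an oriented lift of an arc or of a closed geodesic. We number the edges that it crosses in the order in which it meets them. An edge is crossed exactly when it separates the endpoints of $L$, so this sequence depends on the homotopy class and not on the metric.

If $L$ runs from a vertex $x$ to a vertex $y$, the sequence $e_1,\dots,e_r$ is finite, because near a cusp there are only the edges that end there. If $L$ is the axis of $\gamma\in\Delta$ and crosses some edge, the sequence is periodic: $\gamma e_k=e_{k+r}$ for some $r\ge1$.

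\begin{theorem}\label{th:expansion}
In these two cases we have, respectively,
\begin{align}
\lambda(x,y)&=\sum_{u_1\in e_1,\dots,u_r\in e_r}
\frac{\lambda(x,u_1)\,\lambda(\bar u_1,u_2)\cdots\lambda(\bar u_{r-1},u_r)\,\lambda(\bar u_r,y)}
{\lambda(e_1)\cdots\lambda(e_r)},\label{arc}\\
G_\gamma&=\sum_{u_1\in e_1,\dots,u_r\in e_r}
\frac{\lambda(\bar u_0,u_1)\,\lambda(\bar u_1,u_2)\cdots\lambda(\bar u_{r-1},u_r)}
{\lambda(e_1)\cdots\lambda(e_r)},\qquad u_0:=\gamma^{-1}u_r.\label{closed}
\end{align}
\end{theorem}

\begin{proof}
Edges do not cross one another. So for $j<k$, the vertices of $e_j$ lie on the closed side of $e_k$ that comes before it along $L$, and the vertices of $e_k$ lie on the closed side of $e_j$ that comes after it.

We prove (\ref{arc}) for any consecutive crossed edges $e_1,\dots,e_r$, any vertex $x$ on the closed side before $e_1$, and any vertex $y$ on the closed side after $e_r$. For $r=0$ the formula is a tautology. For $r\ge1$, Lemma \ref{lm:three}(a) gives
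\[
\lambda(x,y)=\sum_{u_r\in e_r}\lambda(x,u_r)\,\frac{\lambda(\bar u_r,y)}{\lambda(e_r)},
\]
and we expand $\lambda(x,u_r)$ along $e_1,\dots,e_{r-1}$ by induction.

For (\ref{closed}), apply Lemma \ref{lm:three}(b) to $e_0$, noting that $\lambda(e_0)=\lambda(e_r)$. Then expand $\lambda(\bar u_0,\gamma u_0)$ along $e_1,\dots,e_{r-1}$ by what we have just proved.
\end{proof}

\begin{corollary}
Item {\rm(4)} of the Theorem holds.
\end{corollary}

\begin{proof}
The denominators in (\ref{arc}) and (\ref{closed}) are monomials in the $\lambda_\fa$, $\fa\in\cA$. Each factor of a numerator involves two vertices of a single tile. By Lemma \ref{lm:three}(c), it is therefore $0$, or $\lambda_\fa$, or $[k]_{\omega_j}\lambda_\fa$ with $[k]_{\omega_j}>0$.

It remains to consider a closed geodesic that crosses no edge. Its lift stays in one tile and does not end at a vertex, so it is the axis of some $F$. The geodesic is then the boundary of a hole, and $G_\gamma=\omega_j=[2]_{\omega_j}$.

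Now let the geodesic be simple, and suppose that $L$ passes through the interior of a lifted monogon. Assign the position $i$ to the vertex $v_i$, and the position $i+\frac12$ to the open side between $v_i$ and $v_{i+1}$. Positions are read modulo $p$ when $p$ is finite. Let $L$ meet the boundary of the tile at the positions $\alpha<\beta$, chosen so that $\beta-\alpha\le p/2$. The lift $FL$ meets it at $\alpha+1$ and $\beta+1$. If $\beta-\alpha>1$, then
\[
\alpha<\alpha+1<\beta<\beta+1<\alpha+p,
\]
so $L$ crosses $FL$, contrary to simplicity. Hence $\beta-\alpha\le1$. The factors coming from this tile are $\lambda(v_i,v_j)$ with $|i-\alpha|\le\frac12$ and $|j-\beta|\le\frac12$, so $|i-j|\le2$. Thus only $[1]_\omega=1$ and $[2]_\omega=\omega$ occur.
\end{proof}

\begin{remark}\label{rm:sharp}
In a monogon around a hole, the diagonal from $v_0$ to $v_3$ projects to a self-intersecting arc of $\lambda$-length $(\omega^2-1)\lambda_\fa$. Since $\omega$ and the $\lambda$-lengths of $\cA$ are independent coordinates (see Section \ref{ss:corners}), this is its only Laurent expansion. The last sentence of item (4) therefore fails without simplicity.
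\end{remark}

\begin{example}\label{ex:bigon}
Consider a bigon with sides $\fa,\fb$ and one centre. Let $\fe\in\cA$ be the loop around the centre based at one corner, and let $\fe'$ be the loop based at the other. For $p\ge3$, a lift of $\fe'$ crosses the edges $\{v_0,v_1\}$ and $\{v_1,v_2\}$. One of the four terms of (\ref{arc}) vanishes, and the other three give the exchange relation of \cite{ChSh},
\[
\lambda_\fe\lambda_{\fe'}=\lambda_\fa^2+\omega\lambda_\fa\lambda_\fb+\lambda_\fb^2 .
\]
For $p=2$ only one edge is crossed, and we get the same relation with $\omega=0$.
\end{example}

\section{Poisson and quantum algebras of arcs}\label{s:brackets}

\subsection{Corners and extended shear coordinates}\label{ss:corners}

On each side of a triangle, mark the foot of the perpendicular from the opposite vertex. On the side of a monogon, mark the midpoint between the two horocycles.\footnote{This is the foot of the perpendicular from the centre, which is the point used in \cite{CM}. To see it, let $\sigma$ be the reflection exchanging the horocycles $v_0$ and $v_1$. Then $\sigma F$ reverses orientation and preserves the horocycle $v_0$, so it is a reflection too. Hence the mirror of $\sigma$ passes through the fixed point of $F$ or is orthogonal to its axis.}
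At any corner $c$ of a tile, the marks on the two sides lie at the same signed distance $t_c$ from the horocycle, counted away from the cusp. For a triangle this follows from its reflection symmetry, and for a monogon from the definition. If $c$ and $c'$ are the corners of a tile at the two ends of its side $\fa$, then
\begin{equation}\label{corners}
l_\fa=t_c+t_{c'} .
\end{equation}

A decorated tile is determined by its numbers $t_c$, which are arbitrary, and by $\omega$ in the case of a monogon. By (\ref{corners}) we may prescribe the lengths of its sides instead. Two sides of equal length can be glued in exactly one way that matches the horocycles. Hence the $l_\fa\in\mathbb R$, $\fa\in\cA$, together with the $\omega_j$ of the holes, are independent global coordinates on the Teichm\"uller space of decorated surfaces.

Place a cusp at $\infty$. The ends of the arcs of $\cA$ that enter it become vertical half-lines, and the outermost two belong to bordering arcs. We write $j<i$ if the ends $i$ and $j$ enter the same cusp and $j$ lies to the left of $i$. Let $t_i^-$ and $t_i^+$ be the values of $t_c$ at the corners to the left and to the right of $i$. For the leftmost end we put $t_i^-=0$.

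\begin{definition}\label{def:shear}
The \emph{extended shear coordinate} of $\fa\in\cA$ is $Y_\fa=t_i^+-t_i^-$, where $i$ is an end of $\fa$ that is not the rightmost one at its cusp.
\end{definition}

For an inner arc, $Y_\fa$ is the signed distance between its two marks, and formula (\ref{inverse}) below confirms that both ends give the same value. For a bordering arc there is one admissible end, and $Y_\fa$ is the distance from the horocycle to the mark. These are the coordinates called $Z_\alpha$ and $\pi_j$ in \cite{CM}, with the signs used in the worked examples there.

Orient the sides of each tile clockwise. We introduce three matrices indexed by $\cA$.
\begin{itemize}
\item $B_{\fa\fb}$ is the number of corners at which $\fb$ follows $\fa$, minus the number at which $\fa$ follows $\fb$.
\item $D$ is diagonal, with entry $1$ for bordering arcs and $0$ for inner arcs.
\item $N_{\fa\fb}$ is the number of pairs $j<i$ in which $i$ is an end of $\fa$ and $j$ is an end of $\fb$.
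\end{itemize}
The \emph{incidence index} is
\[
I(\fa,\fb)=N_{\fb\fa}-N_{\fa\fb}.
\]
If the ends at each cusp are numbered from right to left, this is the sum of the signs of the differences of numbers, taken over the pairs of ends of $\fa$ and $\fb$ at a common cusp. This is the form in which it appears in \cite{CM}.

\begin{proposition}\label{pr:inverse}
The column vectors $l=(l_\fa)$ and $Y=(Y_\fa)$ are related by
\begin{equation}\label{inverse}
Y=\tfrac12(D+B)\,l,\qquad l=KY,\quad\text{where } K=\Id+N .
\end{equation}
In particular, $K^{-1}=\frac12(D+B)$.
\end{proposition}

\begin{proof}
In a tile with side $\fa$, let $\fa^+$ be the next side and $\fa^-$ the previous one; in a monogon $\fa^\pm=\fa$. Solving (\ref{corners}) gives
\[
2t_c=l_\fa\pm(l_{\fa^+}-l_{\fa^-}),
\]
with the plus sign at the corner where $\fa$ terminates and the minus sign where it starts. A clockwise side that terminates at $\infty$ has its tile on the right, and one that starts there has its tile on the left. So $t_i^+$ takes the plus sign and $t_i^-$ the minus sign. Subtracting, we see that $2Y_\fa$ is the sum of $l_{\fa^+}-l_{\fa^-}$ over the tiles adjacent to $\fa$, plus $l_\fa$ if $\fa$ is bordering. This is the first formula.

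For the second, write $Y_j$ for the coordinate of the arc with end $j$. Definition \ref{def:shear} telescopes along each cusp to $t_i^-=\sum_{j<i}Y_j$. Choose a tile adjacent to $\fa$, and let $\fa$ run in it from the end $i$ to the end $i'$. By (\ref{corners}),
\[
l_\fa=t_i^-+t_{i'}^+=\sum_{j<i}Y_j+\sum_{j<i'}Y_j+Y_\fa=(KY)_\fa .
\]
The last claim follows because $l$ is arbitrary.
\end{proof}

\subsection{Homogeneous relations}

By Proposition \ref{pr:inverse}, we may use the $Y_\fa$ as coordinates in place of the $l_\fa$. The Poisson structure of \cite{CM} is defined in these coordinates. Each triangle, that is, each three-valent vertex of the dual fat graph not incident to a loop, contributes $1$ to the bracket of each of its sides with the next one clockwise. In our notation,
\begin{equation}\label{WP}
\{f,h\}=\sum_{\fa,\fb\in\cA}B_{\fa\fb}\,
\frac{\partial f}{\partial Y_\fa}\frac{\partial h}{\partial Y_\fb}.
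\end{equation}
Its quantisation has Hermitian generators $Y_\fa^\hbar$ with $[Y_\fa^\hbar,Y_\fb^\hbar]=2\pi i\hbar B_{\fa\fb}$, and the $\omega_j$ are central.

By (\ref{inverse}), each $\lambda_\fa$ is a monomial in the $e^{Y_\fb/2}$. Its Hermitian quantisation is $\lambda_\fa^\hbar=e^{l_\fa^\hbar/2}$, where $l^\hbar=KY^\hbar$. Any other ordering of the monomial differs from this by a scalar and has the same commutation relations. We put $q=e^{-\pi i\hbar}$; the opposite convention replaces $q$ by $q^{-1}$ in (\ref{homog}).

\begin{theorem}\label{th:bracket}
For $\fa,\fb\in\cA$ we have $\{l_\fa,l_\fb\}=I(\fa,\fb)$, and the relations {\rm(\ref{homog})} hold.
\end{theorem}

\begin{proof}
Since $D$ is symmetric and $B$ is skew-symmetric, Proposition \ref{pr:inverse} gives $B=K^{-1}-(K^{\T})^{-1}$. The matrix of the brackets $\{l_\fa,l_\fb\}$ is therefore
\[
KBK^{\T}=K^{\T}-K=N^{\T}-N .
\]
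Its entries are the $I(\fa,\fb)$, and the first relation in (\ref{homog}) follows from $\lambda_\fa=e^{l_\fa/2}$.

The same computation gives $[l_\fa^\hbar,l_\fb^\hbar]=2\pi i\hbar\, I(\fa,\fb)$. This commutator is a scalar, so
\[
\lambda_\fa^\hbar\lambda_\fb^\hbar=e^{\pi i\hbar I(\fa,\fb)/2}\,\lambda_\fb^\hbar\lambda_\fa^\hbar ,
\]
which is the second relation.
\end{proof}

\subsection{Casimirs and the mapping class group}

The values of the $\omega_j$ were found in (\ref{omega}). They are Casimirs because (\ref{WP}) contains no derivatives with respect to them. Each $\omega_j$ is the absolute trace of the holonomy around its centre, so it does not depend on $\cA$. A mapping class fixes each centre, and hence preserves the conjugacy class of this holonomy and the number $\omega_j$. (If mapping classes are allowed to permute centres, they permute the $\omega_j$ accordingly.) This proves item (3) and completes the proof of the Theorem.

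\medskip

In \cite{CM} the mapping class group acts by sequences of flips, and flips are known to preserve the bracket \cite{ChF,ChSh}. We did not use this fact. We add a proof, since it follows quickly from our formulas.

\begin{proposition}
Two laminations that differ by the flip of an inner arc $\fe$ to $\fe'$ define the same bracket {\rm(\ref{WP})}.
\end{proposition}

\begin{proof}
Let $\fa,\fb,\fc,\fd$ be the sides of the quadrangle around $\fe$ in clockwise order, with $\fa$ starting at an endpoint of $\fe$. If $\fe$ bounds a monogon, use the bigon with sides $\fa,\fb$ instead, and put $\fd=\fb$. By Lemma \ref{lm:three}(a), Example \ref{ex:bigon} and (\ref{inverse}), the ratio $\lambda_\fe\lambda_{\fe'}/(\lambda_\fb\lambda_\fd)$ equals $1+e^{Y_\fe}$ in the first case and $1+\omega e^{Y_\fe}+e^{2Y_\fe}$ in the second.

The brackets of $Y$ with $l$ form the matrix $BK^{\T}=DK^{\T}-2\,\Id$. Thus $Y_\fe$ commutes with $l_\ff$ for every $\ff\in\cA\setminus\{\fe\}$, and
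\[
\{l_{\fe'},l_\ff\}=I(\fb,\ff)+I(\fd,\ff)-I(\fe,\ff).
\]
By Theorem \ref{th:bracket}, it remains to show that the right-hand side is $I(\fe',\ff)$.

The ends of $\fe$ lie just to the right of the terminal ends of $\fb$ and $\fd$, and the ends of $\fe'$ lie just to the left of their initial ends. Pair the ends in this way. Two paired ends are on the same side of every end of $\ff$, unless that end is the very end of $\fb$ or $\fd$ in the pair. In that case the discrepancies at the initial and the terminal end of $\ff$ have opposite signs and cancel. Hence $I(\fe,\ff)+I(\fe',\ff)=I(\fb,\ff)+I(\fd,\ff)$.
\end{proof}

\section{Conclusion}

We have proved the Theorem for every maximal cusped geodesic lamination. Once the lamination is constructed, positivity rests on Lemma \ref{lm:three} and one induction, and the homogeneous relations rest on the corner identity (\ref{corners}). The proof also yields the explicit expansions (\ref{arc}) and (\ref{closed}), which show how the $\omega$-coefficients enter for self-intersecting geodesics. The other results of \cite{CM}, namely the collision of holes, the quantum skein relations and the positivity of quantum expansions, are not part of this theorem and are not reproved here.

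\end{document}
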